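\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\Ecal{\mathcal E}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\K{\mathbb K}
\newcommand\dsf{\mathsf d}
\newcommand\pre{\preccurlyeq}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ass}[equation]{Assumptions}
\newtheorem{rmk}[equation]{Remark}

\begin{document}
\title[Random walks on context-free graphs]
{Random walks on context-free graphs:\\ a short proof of the local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\sc Woess} showed that random walks on a context-free graph with an
irreducible tree set of cuts follow one of three asymptotic laws, with
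exponents $0$, $1/2$ and $3/2$. We give a short proof. The Green functions
of the cuts are compared by embedding paths, and their critical exponent is
read off from a differential inequality on the real axis. The three laws
then come from the renewal equation at a single vertex. The proof uses no
grammar, no dependency digraph, and no appeal to the Drmota--Lalley--Woods
theorem.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

This note gives a new proof of the local limit theorem of
{\sc Woess}~\cite[\S4]{W}.

We begin with the setting. Let $\Sigma$ be a finite alphabet with an
involution $a\mapsto a^{-1}$, and let $X$ be a graph with directed edges
$(x,a,y)$ labelled by $\Sigma$. It is \emph{fully deterministic} if exactly
one edge with each label leaves each vertex. It is \emph{symmetric} if
$(y,a^{-1},x)$ is an edge whenever $(x,a,y)$ is one.

\smallskip
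\emph{Throughout, $X$ is infinite, connected, fully deterministic and
symmetric.}
\smallskip

The basic examples are the \emph{Schreier graphs} $X(\Lambda,K,\psi)$. Here
$K$ is a subgroup of infinite index in a group $\Lambda$, and
$\psi:\Sigma\to\Lambda$ has generating image and satisfies
$\psi(a^{-1})=\psi(a)^{-1}$. The edges are $(Kg,a,Kg\psi(a))$.

A probability measure $\mu$ with support $\Sigma$ defines a random walk on
$X$: the probability $p(x,y)$ is the sum of $\mu(a)$ over the edges
$(x,a,y)$. We do not assume $\mu(a)=\mu(a^{-1})$, so the walk need not be
reversible. Its \emph{Green function} is
$$
G(x,y|z)=\sum_{n\ge0}p^{(n)}(x,y)\,z^n ,
$$
with radius of convergence $R_\mu$. The \emph{period} $\dsf$ is $2$ if $X$ is
bipartite, and $1$ otherwise. The \emph{strong period} $\dsf_s$ is the
greatest common divisor of those $m\ge1$ for which $\inf_x p^{(m)}(x,x)>0$.
Stepping along an edge and back shows that $m=2$ is among them, so
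$\dsf\le\dsf_s\le2$.

The theorem concerns context-free graphs in the sense of
{\sc Muller and Schupp}~\cite{MS} that carry an \emph{irreducible tree set}
(\S\ref{sec:cuts}). It says that, up to periodicity, one of the laws
\begin{align}
p^{(n)}(x,y)&\sim c_{x,y}\,R_\mu^{-n},\label{eq:1}\\
p^{(n)}(x,y)&\sim c_{x,y}\,R_\mu^{-n}\,n^{-1/2},\label{eq:2}\\
p^{(n)}(x,y)&\sim\bigl(c_{x,y}+(-1)^n\bar c_{x,y}\bigr)\,R_\mu^{-n}\,n^{-3/2}
\label{eq:3}
\end{align}
holds for all $x,y$. The precise statement is Theorem~\ref{thm:main}.

The proof in \cite{W} first rebuilds the tree set so that an associated
grammar has a strongly connected essential part. It then applies the
Drmota--Lalley--Woods theorem, and follows the Perron--Frobenius eigenvalue
of a further matrix through separate singular expansions at $R_\mu$ and
$-R_\mu$. Our starting point is that irreducibility can be used directly.
Each cut contains a copy of every other one, so their Green functions
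dominate each other coefficientwise, up to a shift and a constant. With this
in hand, \emph{any} non-negative left eigenvector for the spectral radius of
the Jacobian yields the critical exponent (\S\ref{sec:green}). The passage
from the cuts to $X$ involves only the scalar identity $G=1/(1-U)$
(\S\ref{sec:rw}). All exponents are determined on the real axis, which
suffices because the functions are algebraic.

Much of what we use has its origin in earlier work. For finite range walks on
free groups, the $n^{-3/2}$ law is due to {\sc Lalley}~\cite{La1}, who also
found the three laws for walks on regular languages~\cite{La2}. From \cite{W}
we keep the Green functions of the cuts as unknowns. Locating the singularity
by the implicit function theorem, and testing the equations against a left
eigenvector, are ideas from the work of {\sc Drmota}~\cite{Dr},
{\sc Lalley}~\cite{La1} and {\sc Woods}~\cite{Woods}. These arguments rest on
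connectivity of a dependency digraph, as do the recent higher order
expansions of {\sc Chevalier}~\cite{Ch1}, \cite{Ch2} for walks on trees.
Deriving the exponent from a real differential inequality is inspired by
{\sc Gou\"ezel and Lalley}~\cite{GL}. Algebraicity is obtained from the
Jacobian criterion, as in {\sc Avni, Breuer and Simon}~\cite{ABS}.
Lemma~\ref{lem:circle} is due to {\sc Cartwright}~\cite{Ca2}; we include its
proof.

The proof of the theorem relies on the implicit function theorem and on the
following textbook facts.

\smallskip\noindent
{\bf(A)} The radius of convergence of a power series with non-negative
coefficients, if finite, is a singularity (Pringsheim). The spectral radius
of a non-negative square matrix is an eigenvalue with a non-negative left
eigenvector (Perron--Frobenius).

\smallskip\noindent
{\bf(B)} A finitely generated field extension in characteristic $0$ is
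algebraic if every derivation that vanishes on the ground field is zero
\cite[Prop.~VIII.5.2]{Lang}.

\smallskip\noindent
{\bf(C)} Let $a(z)=\sum a_nz^n$ be algebraic over $\R(z)$, with radius of
convergence $\rho$ and no singularities on $|z|=\rho$ except possibly
$\pm\rho$. Let $\beta>0$, and suppose that both functions
$(1-t)^\beta a(\pm\rho t)$ stay bounded as $t\uparrow1$. Then they have
limits $\gamma_\pm$, and
$$
a_n=\bigl(\gamma_++(-1)^n\gamma_-+o(1)\bigr)\,\rho^{-n}\,n^{\beta-1}/\Gamma(\beta).
$$
This is Puiseux's theorem combined with the transfer theorem
\cite[Thms.~VII.7 and VI.5]{FS}: by boundedness, the Puiseux series at
$\pm\rho$ consists of $\gamma_\pm(1\mp z/\rho)^{-\beta}$ and higher powers.

\smallskip
For positive functions, $a\asymp b$ means that $a=O(b)$ and $b=O(a)$ as the
real variable $z$ increases to the point in question.

\section{Cuts and tree sets}\label{sec:cuts}

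Sets of vertices are viewed as induced labelled subgraphs, and a \emph{copy}
of such a set is a set isomorphic with it. The boundary $\partial A$ consists
of the vertices of $A$ with a neighbour outside $A$. These are the vertices
at which some label is missing in $A$, so isomorphisms preserve boundaries. A
\emph{cut} is an infinite connected set with finite, non-empty boundary.

\begin{dfn}\label{def:tree}
A \emph{rooted, oriented tree set} is a non-empty family $\Ecal$ of cuts,
with boundaries of bounded diameter, such that any two members are nested or
disjoint and each member lies in a maximal one. The \emph{successors} of
$A\in\Ecal\cup\{X\}$ are the maximal ones among the members properly
contained in $A$.

(a) $\Ecal$ \emph{tessellates} $X$ if each $A\in\Ecal\cup\{X\}$ has finitely
many successors, and these cover all but finitely many vertices of $A$.

(b) $\Ecal$ is \emph{irreducible} if, in addition, it has finitely many
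isomorphism classes, with representatives $C_1,\dots,C_q$, and each $C_i$
properly contains a member of $\Ecal$ isomorphic with $C_j$, for every $j$.
\end{dfn}

\begin{rmk}
In \cite{W} the isomorphisms must also respect the finite remainders in (a),
which we shall not need. Finiteness of the number of successors is recorded
there along with the definition of tessellation, and is used from then on. It
has to be read as part of that definition. Indeed, in the standard Cayley
graph of $\Z^5*\Z^5$, let $D_i$ consist of the identity and the normal forms
that start in the $i$-th factor. The graph is a disjoint union of translates
of $D_2$, and $D_i\setminus\{1\}$ is a disjoint union of translates of
$D_{3-i}$. Iteration produces a tree set that meets all the other conditions,
but simple random walk has exponent $5/2$; see \cite{Ca1} and
\cite[\S17.B]{Wbook}.
\end{rmk}

\begin{lem}\label{lem:split}
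An irreducible tree set $\Ecal$ has the following properties.
\begin{enumerate}
\item[(i)] Every member is a copy of one of finitely many members
$C_1,\dots,C_q$.
\item[(ii)] Every member properly contains a copy of every member.
\item[(iii)] For each $A\in\Ecal\cup\{X\}$ and each finite $S\subset A$ there
is a partition
\begin{equation}\label{eq:split}
A=F\uplus D_1\uplus\dots\uplus D_m\,,\qquad F\text{ finite},\quad D_k\in\Ecal,
\end{equation}
with $S\subset F$.
\end{enumerate}
\end{lem}

\begin{proof}
Only (iii) needs an argument. We claim that each vertex $x$ lies in finitely
many members of $\Ecal$. If it lies in any, then these are all contained in
one maximal member. Fix a path from $x$ to a vertex outside the latter. If
$x\in C\in\Ecal$, then $\partial C$ meets this path, and so lies in a fixed
finite neighbourhood of it. This leaves finitely many possibilities for the
set of edges between $C$ and its complement, and $C$ is the component of $x$
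once those edges are removed. The claim follows.

Now split $A$ into its successors and a finite remainder, and keep splitting
in the same way any cut that meets $S$. No cut is split twice, so the process
stops.
\end{proof}

\begin{ass}\label{ass}
From now on, $\Ecal$ is any non-empty family of cuts of $X$ that satisfies
(i), (ii) and (iii).
\end{ass}

\section{Green functions of cuts, and their critical exponent}\label{sec:green}

Give a path with labels $a_1,\dots,a_n$ the weight
$\mu(a_1)\cdots\mu(a_n)z^n$. For $A\subset X$, let $G_A(x,y|z)$ be the total
weight of the paths in $A$ from $x$ to $y$, so that $G_X=G$. Let $U_A(o|z)$
be the total weight of the non-empty paths in $A$ from $o$ to $o$ that avoid
$o$ in between. Then
\begin{equation}\label{eq:renewal}
G_A(o,o|z)=\sum_{n\ge0}U_A(o|z)^n=\frac1{1-U_A(o|z)}\,.
\end{equation}

For power series with non-negative coefficients, write $a\pre b$ if
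$b(z)-cz^ka(z)$ has non-negative coefficients for some $c>0$ and $k\ge0$. In
that case, if $b$ converges on $[0,r)$, then so does $a$, and
\begin{equation}\label{eq:pre}
a(z)=O\bigl(b(z)\bigr)\quad\text{and}\quad a'(z)=O\bigl(b'(z)\bigr)
\quad\text{as }z\uparrow r.
\end{equation}

\begin{lem}\label{lem:compare}
Let $A'\subset X$ be infinite and connected, $A\subset A'$, and $x,y\in A$.

\emph{(a)} $G_A(x,y)\pre G_{A'}(x',y')$ for all $x',y'\in A'$. In particular,
all $G_{A'}(x',y')$ have the same radius of convergence $r$, and
$1\le r<\infty$.

\emph{(b)} If $o\in A'\setminus A$, then $G_A(x,y)\pre U_{A'}(o)$ and
$G_A(x,y|r)<\infty$.
\end{lem}

\begin{proof}
(a) Extend each path in $A$ from $x$ to $y$ by fixed paths in $A'$ from $x'$
to $x$ and from $y$ to $y'$. We have $r\ge1$ because the coefficients are
probabilities, and $r<\infty$ because one can walk back and forth along an
edge.

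(b) Do the same with shortest paths in $A'$ from $o$ to $x$ and from $y$ to
$o$. The extended paths visit $o$ only at their ends. By \eqref{eq:renewal},
$U_{A'}(o|z)<1$ for $0\le z<r$, whence $U_{A'}(o|r)\le1$.
\end{proof}

List the functions $G_{C_i}(x,y|z)$, where $1\le i\le q$ and
$x,y\in\partial C_i$, as a column vector $f=(f_1,\dots,f_N)^t$. By (ii) and
Lemma~\ref{lem:compare}(a), $f_j\pre f_l$ for all $j,l$. Thus the $f_j$ have
a common radius of convergence $R$, and $R_\mu\le R<\infty$. Since each cut
in $\Ecal$ properly contains a copy of itself, Lemma~\ref{lem:compare}(b)
gives
\begin{equation}\label{eq:finite}
G_C(x,y|R)<\infty\quad\text{for all }C\in\Ecal\text{ and }x,y\in C.
\end{equation}

\begin{lem}\label{lem:rational}
Let $A\subset X$ be any set with a partition \eqref{eq:split}, and let
$x,y\in F$. There is a rational function $\Psi(z,Y)$ of $z$ and
$Y=(Y_1,\dots,Y_N)$, whose Taylor coefficients are non-negative, such that
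$$
G_A(x,y|z)=\Psi\bigl(z,f(z)\bigr)\quad\text{and}\quad\Psi(0,Y)=\delta_{x,y}\,.
$$

\emph{(a)} If $0<r\le R$ and $G_A(\cdot,\cdot|r)$ is finite on $A\times A$,
then the series $\Psi$ converges in a neighbourhood of $(r,f(r))$.

\emph{(b)} If $A$ is infinite and connected, then $\Psi$ contains a monomial
that is divisible by $z$ and has degree at least $2$ in $Y$.
\end{lem}

\begin{proof}
We use two matrices over the finite set
$B=F\cup\partial D_1\cup\dots\cup\partial D_m$. Let $W(u,v)=0$ if $u,v$ lie
in the same $D_k$, and $W(u,v)=p(u,v)$ otherwise. Let $M=M(Y)$ be block
diagonal, with the identity as its block over $F$. Its entry at
$u,v\in\partial D_k$ is a variable $Y_j$ for which $f_j=G_{D_k}(u,v)$; there
is one by (i).

Break a path in $A$ between points of $B$ at those edges that are not inside
a single $D_k$. These edges have both ends in $B$. Each remaining piece is
either the empty path at a point of $F$, or a path in some $D_k$ between two
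points of $\partial D_k$. Hence $G_A$, restricted to $B\times B$, arises by
substituting $Y=f(z)$ in
\begin{equation}\label{eq:neumann}
\sum_{n\ge0}M\,(zWM)^n=M\,(I-zWM)^{-1}.
\end{equation}
Let $\Psi$ be the $(x,y)$-entry of this matrix. Its denominator
$\det(I-zWM)$ equals $1$ at $z=0$.

(a) At $(r,f(r))$ the series \eqref{eq:neumann} converges, and $M\ge I$
entrywise. So $\sum_n(rWM)^n$ converges, that is, $rWM$ has spectral radius
less than $1$. This remains true when all coordinates of $(r,f(r))$ are
increased slightly.

(b) Such a monomial is contributed by any path that goes from $x$ to $D_1$,
back to $x$, again to $D_1$, and then to $y$.
\end{proof}

\begin{pro}\label{pro:cuts}
Each $f_j$ is algebraic over $\R(z)$, and $f_j'(z)\asymp(R-z)^{-1/2}$ as
$z\uparrow R$.
\end{pro}

\begin{proof}
Partition each $C_i$ by (iii) with $S=\partial C_i$. Then
Lemma~\ref{lem:rational} provides a system
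$$
f(z)=\Phi\bigl(z,f(z)\bigr).
$$
By \eqref{eq:finite}, both (a) and (b) of that lemma apply to every component
of $\Phi$, with $r=R$. Let $J(z)=\partial_Y\Phi(z,f(z))$ be the Jacobian
matrix. For $0\le z\le R$ it is non-negative and increases with $z$.

A derivation $D$ of the field $\R(z,f_1,\dots,f_N)$ that vanishes on $\R(z)$
satisfies $(I-J)\,Df=0$. As $\Phi(0,Y)$ is constant, $J(0)=0$, so the power
series $\det(I-J)$ is non-zero. Thus $D=0$, and the $f_j$ are algebraic by
(B).

Put $\delta(z)=f_1(R)-f_1(z)$, which tends to $0$ as $z\uparrow R$. By
\eqref{eq:pre} and integration,
$$
f_j'\asymp f_1'\,,\qquad f_j(R)-f_j(z)\asymp\delta(z)\,,\qquad
R-z=O\bigl(\delta(z)\bigr),
$$
the last because $f_1'$ is positive and increasing. Since $\Phi$ is analytic
at $(R,f(R))$, all entries of the non-negative matrix $J(R)-J(z)$ are
$O(\delta)$. Each component of $\Phi$ has a monomial of degree at least $2$
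in $Y$. Therefore each row of $J(R)-J(z)$ has an entry that is at least a
positive constant times some $f_l(R)-f_l(z)$. Consequently, every coordinate
of $\bigl(J(R)-J(z)\bigr)f'(z)$ is $\asymp\delta f_1'$. Also, every
coordinate of $\partial_z\Phi(z,f(z))$ is $\asymp1$, since each component of
$\Phi$ involves $z$.

Let $\lambda$ be the spectral radius of $J(R)$, and take a row vector
$v\ge0$, $v\ne0$, with $vJ(R)=\lambda v$. Multiplying
$f'=\partial_z\Phi+Jf'$ by $v$, we get
\begin{equation}\label{eq:key}
(1-\lambda)\,\underbrace{v f'(z)}_{\asymp\,f_1'}
\;+\;\underbrace{v\bigl(J(R)-J(z)\bigr)f'(z)}_{\asymp\,\delta f_1'}
\;=\;\underbrace{v\,\partial_z\Phi\bigl(z,f(z)\bigr)}_{\asymp\,1}\,.
\end{equation}
If $\lambda>1$, the left hand side is negative for $z$ near $R$, which is
impossible. If $\lambda<1$, then $I-J(R)$ is invertible, and the implicit
function theorem continues $f$ analytically across $R$, contrary to
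Pringsheim's theorem. So $\lambda=1$, and \eqref{eq:key} says that
$$
-(\delta^2)'=2\,\delta f_1'\asymp1.
$$
Integration gives $\delta^2\asymp R-z$. Hence
$f_j'\asymp1/\delta\asymp(R-z)^{-1/2}$.
\end{proof}

\section{The renewal equation, periodicity, and random walk asymptotics}
\label{sec:rw}

\begin{pro}\label{pro:green}
All $G(x,y|z)$ are algebraic over $\R(z)$. There is
$\beta\in\{2,\frac32,\frac12\}$ such that
$$
G'(x,y|z)\asymp(R_\mu-z)^{-\beta}\quad\text{as }z\uparrow R_\mu\,,
\quad\text{for all }x,y\in X.
$$
\end{pro}

\begin{proof}
Partition $X$ by (iii) with $S=\{x,y\}$. Lemma~\ref{lem:rational} and
Proposition~\ref{pro:cuts} show that $G(x,y|z)$ is algebraic.

By Lemma~\ref{lem:compare}(a) and \eqref{eq:pre}, it is enough to prove the
estimate for $x=y=o$, a fixed vertex. Write $U(z)=U_X(o|z)$ and
$A=X\setminus\{o\}$. Then $U(R_\mu)\le1$,
$$
G'(o,o|z)=\frac{U'(z)}{(1-U(z))^2}\,,
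$$
and
$$
U(z)=p(o,o)\,z+z^2\sum_{x,y\in A}p(o,x)\,G_A(x,y|z)\,p(y,o).
$$
Partition $X$ so that $F$ contains $o$ and its neighbours, and remove $o$ to
get a partition of $A$. By Lemma~\ref{lem:compare}(b), $G_A$ is finite at
$R_\mu$. So Lemma~\ref{lem:rational}(a) yields $U(z)=\Theta(z,f(z))$, where
$\Theta$ is analytic at $(R_\mu,f(R_\mu))$.

Suppose first that $R_\mu<R$. Then $U$ is analytic at $R_\mu$. Since
$G(o,o|z)$ is singular there, $U(R_\mu)=1$. As $U'(R_\mu)>0$, we obtain
$\beta=2$.

Suppose next that $R_\mu=R$. The chain rule gives $U'=O(f_1')$. On the other
hand, $A$ contains a copy of each $C_i$, so that $f_1\pre U$ by
Lemma~\ref{lem:compare}(b), and $f_1'=O(U')$. Thus
$U'(z)\asymp(R-z)^{-1/2}$. If $U(R)=1$, then $1-U(z)\asymp(R-z)^{1/2}$ and
$\beta=3/2$. If $U(R)<1$, then $\beta=1/2$.
\end{proof}

\begin{lem}\label{lem:circle}
If $\inf_xp^{(m)}(x,x)>0$, then every singularity $z$ of $G(x,y|\cdot)$ with
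$|z|=R_\mu$ satisfies $z^m=R_\mu^m$.
\end{lem}

\begin{proof}
Let $P$ be the transition matrix. Write $P^m=\varepsilon I+Q$, where $Q\ge0$
and $0<\varepsilon<R_\mu^{-m}$. For $0\le z<R_\mu$, expanding
$(\varepsilon I+Q)^n$ and rearranging non-negative terms gives
$$
G(x,y|z)=\sum_{j=0}^{m-1}\frac{z^j}{1-\varepsilon z^m}
\sum_{l\ge0}(Q^lP^j)(x,y)\,w(z)^l,\qquad
w(z)=\frac{z^m}{1-\varepsilon z^m}\,.
$$
So the inner power series converge for $|w|<w(R_\mu)$. If $|z|\le R_\mu$ and
$z^m\ne R_\mu^m$, then $|1-\varepsilon z^m|>1-\varepsilon R_\mu^m$, whence
$|w(z)|<w(R_\mu)$. The right hand side is therefore analytic at all those
points.
\end{proof}

\begin{thm}\label{thm:main}
Let the fully deterministic, symmetric labelled graph $X$ have a rooted,
oriented tree set that tessellates $X$ and is irreducible, or more generally
a family of cuts as in \ref{ass}. Let $\mu$ be a probability measure with
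support $\Sigma$. Then one of the laws \eqref{eq:1}, \eqref{eq:2},
\eqref{eq:3} holds simultaneously for all $x,y\in X$, as $n\to\infty$ with
$n\equiv d(x,y)\pmod{\dsf}$, where $d(x,y)$ is the graph distance.

The constants satisfy $|\bar c_{x,y}|<c_{x,y}$, and $\bar c_{x,y}=0$ if
$\dsf_s=\dsf$.
\end{thm}

\begin{proof}
Fix $x,y$ and let $a(z)=zG'(x,y|z)=\sum_n n\,p^{(n)}(x,y)z^n$. This function
is algebraic. By Lemma~\ref{lem:circle} with $m=2$, it can be singular on
$|z|=R_\mu$ only at $\pm R_\mu$. For $0<z<R_\mu$ we have $|a(-z)|\le a(z)$,
and $a(z)\asymp(R_\mu-z)^{-\beta}$. So (C) applies and gives
\begin{equation}\label{eq:asy}
p^{(n)}(x,y)=\bigl(c+(-1)^n\bar c+o(1)\bigr)\,R_\mu^{-n}\,n^{\beta-2},
\end{equation}
where $c=\gamma_+/\Gamma(\beta)>0$ and $\bar c=\gamma_-/\Gamma(\beta)$. The
values $\beta=2,\frac32,\frac12$ correspond to \eqref{eq:1}, \eqref{eq:2},
\eqref{eq:3}. It remains to examine $\bar c$.

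If $X$ is bipartite, then $a(-z)=(-1)^{d(x,y)}a(z)$, so that
$\bar c=(-1)^{d(x,y)}c$. For $n\equiv d(x,y)\pmod 2$ the assertion holds with
$c_{x,y}=2c$ and $\bar c_{x,y}=0$.

Now let $X$ be non-bipartite, and put $c_{x,y}=c$ and $\bar c_{x,y}=\bar c$.
There is a closed path of odd length at $y$. Splitting it at its visits to
$y$, we see that $U(z)=U_X(y|z)$ contains a term $uz^k$ with $u>0$ and $k$
odd. We have three things to check.

\smallskip\noindent
\emph{$|\bar c|<c$.} Insert \eqref{eq:asy} into
$p^{(n+k)}(x,y)\ge u\,p^{(n)}(x,y)$, and let $n\to\infty$ with
$(-1)^n\bar c=|\bar c|$. This gives
$c-|\bar c|\ge uR_\mu^k\,(c+|\bar c|)>0$.

\smallskip\noindent
\emph{$\bar c=0$ if $\dsf_s=1$.} In this case Lemma~\ref{lem:circle} applies
with an odd $m$. So $a$ is analytic at $-R_\mu$, and $\gamma_-=0$.

\smallskip\noindent
\emph{$\bar c=0$ if $\beta>1$.} Let $V(z)$ be the total weight of the paths
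from $x$ that end on their first visit to $y$. Then
$G(x,y|z)=V(z)/(1-U(z))$. As $z\uparrow R_\mu$, Lemma~\ref{lem:compare}(a)
shows that
$$
|V(-z)|\le V(z)=G(x,y|z)/G(y,y|z)=O(1),
$$
while
$$
1-U(-z)\ge1-U(z)+2uz^k\ge2uz^k.
$$
Hence $G(x,y|-z)$ stays bounded. But
$z\frac{d}{dz}G(x,y|-z)=a(-z)$. If $\gamma_-\ne0$, this is asymptotic to
$\gamma_-(1-z/R_\mu)^{-\beta}$, and integration would make $G(x,y|-z)$
unbounded. So $\gamma_-=0$.
\end{proof}

This completes the proof of the theorem. We add the applications to groups,
because the conditions \ref{ass} can be checked for them without constructing
a tree set. The passage to $K\cap\F$ below is taken from \cite{W}.

\begin{cor}\label{cor:schreier}
Let $\Lambda$ be finitely generated and virtually free, but not virtually
cyclic, and let $K$ be a finitely generated subgroup of infinite index. Then
the conclusion of Theorem~\ref{thm:main} holds on every Schreier graph
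$X(\Lambda,K,\psi)$.
\end{cor}

\begin{proof}
Take a free subgroup $\F$ of finite index. Its rank is at least $2$. The
group $\K=K\cap\F$ has finite index in $K$, so it is finitely generated.
Hence the Schreier graph $X_0$ of $(\F,\K)$ with respect to a free basis
consists of a finite core with trees attached \cite{St}. A \emph{branch} is
the part of $X_0$ that is separated from the core by one edge of those trees.
It is determined up to isomorphism by the label of that edge, directed
outwards. Every branch contains smaller branches with all labels.

Write $\Lambda=\biguplus_{t\in T}\F t$, and identify the vertex $\K wt$ of
$X=X(\Lambda,\K,\psi)$ with $(\K w,t)\in X_0\times T$. If $t\psi(a)=ut'$ with
$u\in\F$, then the edge with label $a$ leads from $(y,t)$ to $(yu,t')$. Let
$L$ bound the lengths of these finitely many reduced words $u$, and consider
only branches $H$ at distance greater than $L$ from the core. A
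non-backtracking path of length at most $L$ that leaves $H$ cannot return. So
the subgraph $H\times T$ of $X$ depends only on the label of $H$, up to
isomorphism. It has finite boundary, hence finitely many components. Let
$\Ecal$ consist of the infinite components of all these subgraphs. Then (i)
holds.

Up to a finite set, $X_0$ is the disjoint union of the finitely many branches
$H'$ at distance $n$ from the core. For large $n$ the sets $H'\times T$ avoid
a given finite set, and each of their components lies inside or outside a
given $C\in\Ecal$. This proves (iii).

If $y,y'\in X_0$ are equal or adjacent, then $(y,t)$ and $(y',t')$ are at
bounded distance in $X$. Indeed, they differ by one of the finitely many
elements $t^{-1}st'$, where $s\in\F$ has length at most $1$. Therefore, if a
branch $H'\subset H$ is far enough from $X_0\setminus H$, then $H'\times T$
lies in a single component of $H\times T$. Each infinite component meets such
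a set $H'\times T$, and hence contains it. This proves (ii).

Thus Proposition~\ref{pro:green} holds for $X$. The Green function of
$X(\Lambda,K,\psi)$ at $(Kg,Kh)$ is the finite sum of the $G(\K g,\K kh|z)$,
where $k$ runs through representatives of the right cosets of $\K$ in $K$. So
the conclusion of that proposition also holds for $X(\Lambda,K,\psi)$. The
proof of Theorem~\ref{thm:main} used $\Ecal$ only through that conclusion.
\end{proof}

\begin{cor}\label{cor:group}
Let $\Lambda$ be as above, and let $\mu$ be a probability measure on
$\Lambda$ with finite, symmetric, generating support. Then $R_\mu>1$, and
$$
p^{(n)}(x,y)\sim c_{x,y}\,R_\mu^{-n}\,n^{-3/2}
$$
with $c_{x,y}>0$, as $n\to\infty$ with $n\equiv d(x,y)\pmod{\dsf}$.
\end{cor}

\begin{proof}
Take $K=\{1\}$ in Corollary~\ref{cor:schreier}. We have $\dsf_s=\dsf$, since
$p^{(n)}(x,x)$ does not depend on $x$. By theorems of Kesten and Guivarc'h,
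an irreducible random walk on a non-amenable group has $R_\mu>1$ and
$G(x,y|R_\mu)<\infty$; see \cite[Cor.~12.5 and Thm.~7.8]{Wbook}. The latter
excludes \eqref{eq:1} and \eqref{eq:2}.
\end{proof}

As in \cite{W}, the edge set is symmetric throughout. This is what lets the
walk move between any two points of a cut, which Lemma~\ref{lem:compare}
requires. Walks with non-symmetric support, which are covered on trees by
\cite{Ch1}, are not treated here.

\end{document}
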